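\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Thmint}{Theorem}
\renewcommand{\theThmint}{\Alph{Thmint}}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\Cs}{C$^\ast$}
\newcommand{\vt}{\mathbin{\bar{\otimes}}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IM}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\QN}{QN}

\title[AFD factors with only trivial quasi-regular subalgebras]{Approximately finite dimensional factors with only trivial quasi-regular subalgebras}
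\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct, in ZFC, AFD type II$_1$ factors whose only quasi-regular subalgebras are the ones present in every type II$_1$ factor: the atomic subalgebras and their relative commutants. These factors are not cocycle crossed products by any infinite group. They contain dense simple AF-algebras which are not Morita equivalent to any twisted \'etale groupoid \Cs-algebra. This strengthens Suzuki's theorem on prime AFD factors and AF-algebras without infinite dimensional regular abelian subalgebras. The examples exist in density character $\aleph_1$ and in arbitrarily large density characters.
\end{abstract}
\maketitle

\section{Introduction}
The separable hyperfinite type II$_1$ factor can be taken apart in many ways. It is a tensor product, it has Cartan subalgebras, and it is a crossed product by every countable amenable group. Each such decomposition comes with a regular subalgebra. We determine here how few of these subalgebras an approximately finite dimensional factor can have once separability is dropped.

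A von Neumann algebra is {\it AFD} if a directed union of finite dimensional $\ast$-subalgebras is strongly dense in it. A \Cs-algebra is {\it AF} if such a union is norm dense.

Suzuki \cite{Suz} proved in ZFC that there are a prime AFD type II$_1$ factor and a tensorially prime simple unital AF-algebra, both without infinite dimensional regular abelian $\ast$-subalgebras. His factor is the group factor of an iterated wreath product, and the proof uses Popa's orthogonality method \cite{Pop83}. These groups are non-trivial semidirect products. Hence the factor still has diffuse regular subalgebras of infinite index, and it is a crossed product over them.

We remove the assumption that the subalgebra is abelian or a tensor factor, and we also weaken regularity to quasi-regularity (Section \ref{ss:qr}). The latter notion covers, for instance, all subfactors of finite index. In any type II$_1$ factor, the atomic subalgebras and their relative commutants are quasi-regular. So statement (1) below is best possible.

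The density characters which we reach are the {\it admissible} cardinals of Definition \ref{Def:adm}. They include $\aleph_1$, $2^{\aleph_0}$, and in fact all cardinals of uncountable cofinality, except possibly the successors of countable limits of weakly inaccessible cardinals.

\begin{Thmint}[Corollary \ref{Cor:A}]\label{Thm:A}
In ZFC, for every admissible cardinal $\kappa$ there is an AFD type II$_1$ factor $N$ of density character $\kappa$ with the following properties.
\begin{enumerate}
\item A von Neumann subalgebra of $N$ is quasi-regular if and only if it equals $D$ or $D'\cap N$ for an atomic subalgebra $D$. If it is regular, then $D$ is finite dimensional.
\item $N$ is not a cocycle crossed product of any von Neumann algebra by an infinite group. In particular it is not a twisted group factor.
\item If an increasing sequence $(P_n)$ of von Neumann subalgebras generates $N$, then $P_ne=eNe$ for some $n$ and some nonzero projection $e\in P_n'\cap N$.
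\end{enumerate}
\end{Thmint}

Primeness and the absence of infinite dimensional regular abelian subalgebras are special cases of (1). Statement (3) is false for every type II$_1$ factor whose density character has countable cofinality. Thus the range of $\kappa$ is optimal apart from the exceptional successor cardinals, and these exceptions disappear under the generalized continuum hypothesis.

Suzuki's theorem excludes groupoid models with infinite unit space. Our \Cs-algebras have no twisted \'etale groupoid model at all, even up to Morita equivalence.

\begin{Thmint}[Corollary \ref{Cor:B}]\label{Thm:B}
In ZFC, for every admissible cardinal $\kappa$ there is a simple unital monotracial AF-algebra $A$ of density character $\kappa$ with the following properties.
\begin{enumerate}
\item $A$ is tensorially prime and has no infinite dimensional regular abelian $\ast$-subalgebras.
\item No unital \Cs-algebra Morita equivalent to $A$ is a reduced twisted crossed product by an infinite group.
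\item $A$ is not Morita equivalent to the full or reduced \Cs-algebra of a twisted locally compact Hausdorff \'etale groupoid.
\end{enumerate}
\end{Thmint}

The closest work after \cite{Suz} is due to Fern\'andez Quero--Ioana--Tan \cite{FIT}. They construct separable non-amenable factors which are not crossed products by infinite groups, even with scalar cocycles, and a simple non-nuclear \Cs-algebra without twisted \'etale groupoid models. They conjecture that some separable type II$_1$ factor has only finite dimensional and finite index regular subalgebras, and they leave open whether any type II$_1$ factor avoids all cocycle crossed product decompositions by infinite groups. Theorem \ref{Thm:A} realizes both phenomena among AFD factors. It says nothing about their separable conjectures. In another direction, Farah--Hirshberg \cite{FH} showed that an AFD type II$_1$ factor with no outer automorphisms and trivial fundamental group is consistent with ZFC.

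Our algebras are corners of the group algebras of a locally finite group $G$. As in \cite{Suz}, the group is built along $\omega_1$, but orthogonality plays no role in the analysis of its factor. We use a uniform version of Bergman's property \cite{Ber}, \cite{Cor}, which we derive from strong colorings following Corson--Shelah \cite{CS}. For a quasi-regular subalgebra $P$, it places all canonical unitaries near $P$-bimodules of bounded dimension. Gluck's character estimate \cite{Glu} then forces a diffuse $P$ to have finite index in a corner. To eliminate finite index subfactors, we arrange that $G$ has no outer automorphisms and adapt the height argument of Ioana--Popa--Vaes \cite{IPV}.

\subsection*{Organization of the paper}
Section \ref{s:pre} collects terminology and quoted results. The groups are constructed in Section \ref{s:groups}. Section \ref{s:bim} determines the finite index bimodules of their factors, and Section \ref{s:qr} determines the quasi-regular subalgebras. Theorems \ref{Thm:A} and \ref{Thm:B} are deduced in Section \ref{s:main}.

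\section{Preliminaries}\label{s:pre}
\subsection*{Notations}
\begin{itemize}
\item Groups are discrete, and their unit is written $1$. Von Neumann subalgebras contain the unit of the ambient algebra.
\item $\tau$ is the normalized trace, $E_P$ is the trace preserving conditional expectation onto $P$, and $M^t$ is the amplification of $M$.
\item $\langle N,e_P\rangle$ is the basic construction, with $\Tr(xe_Py)=\tau(xy)$.
\item The canonical unitaries of $L(G)$ and $L(\Gamma)$ are $u_g$ and $\lambda_\gamma$. Those of the twisted group algebra $L_\nu(\Gamma)$, $\nu\in Z^2(\Gamma,\mathbb T)$, are $w_\gamma$.
\end{itemize}

\subsection{Cardinals}
The next condition, and the proof of the next lemma, are variants of those in Section 2 of \cite{CS}.
\begin{Def}\label{Def:adm}
An uncountable cardinal $\kappa$ is {\it admissible} if there is a map $c\colon\kappa\times\kappa\to\kappa$ with the following property: whenever $\kappa$ is the union of an increasing sequence $(X_n)$ of sets, $c(X_n\times X_n)=\kappa$ for some $n$. We call $c$ an {\it admissible coloring}. Its range may be replaced by any set of cardinality $\kappa$.
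\end{Def}

Call a successor cardinal $\lambda$ {\it colorable} if there is $c\colon\lambda\times\lambda\to\lambda$ with $c(X\times X)=\lambda$ for every $X\subset\lambda$ of cardinality $\lambda$. Todor\v{c}evi\'c \cite{Tod} proved that successors of regular cardinals are colorable. Shelah proved that $\mu^+$ is colorable when $\mu$ is singular and is not a limit of weakly inaccessible cardinals (see Section 2 of \cite{CS}).

\begin{Lem}\label{Lem:adm}
A cardinal $\kappa$ of uncountable cofinality is admissible, except possibly when $\kappa=\mu^+<\kappa^{\aleph_0}$ and $\mu$ is a limit of weakly inaccessible cardinals which has countable cofinality.
\end{Lem}
\begin{proof}
We first find a family $\cS$ of at most $\kappa$ nonempty subsets of $\kappa$, such that every countable subset of $\kappa$ lies in some $S\in\cS$, and each $S$ satisfies $\sharp S\leq\lambda_S\leq\kappa$ for a colorable $\lambda_S$. If $\kappa$ is colorable, take $\{\kappa\}$. If $\kappa=\kappa^{\aleph_0}$, take the countable subsets. If $\kappa$ is a limit cardinal, take the proper initial segments. In the remaining case $\kappa=\mu^+$ with $\mu$ singular of uncountable cofinality. Then write each ordinal below $\kappa$ as an increasing union of ${\rm cf}(\mu)$ sets of cardinality less than $\mu$, and take all these sets.

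Choose disjoint sets $I_S\subset\kappa$ of cardinality $\lambda_S$. Define $c$ so that $c(X\times X)=S$ for every $X\subset I_S$ of cardinality $\lambda_S$. Suppose that $X_n$ increases to $\kappa$ and that $\xi_n\notin c(X_n\times X_n)$ for all $n$. Take $S$ containing every $\xi_n$. Some $X_n\cap I_S$ has cardinality $\lambda_S$, which is a contradiction.
\end{proof}

\subsection{Regularity and quasi-regularity}\label{ss:qr}
Let $P$ be a von Neumann subalgebra of a type II$_1$ factor $N$. It is {\it regular} if the unitaries normalizing it generate $N$. The {\it rank} of $x\in N$ over $P$ is the least $r$ for which there are $x_1,\ldots,x_r\in N$ with $Px\subset\sum_i x_iP$. Rank is subadditive and submultiplicative. So the elements $x$ for which $x$ and $x^\ast$ have finite rank form a $\ast$-algebra $\QN(P)$. We call $P$ {\it quasi-regular} if $\QN(P)$ is strongly dense in $N$. Regular subalgebras are quasi-regular.

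If $D\subset N$ is atomic with minimal central projections $z_i$, then each $z_iNz_j$ lies in both $\QN(D)$ and $\QN(D'\cap N)$. Hence $D$ and $D'\cap N$ are quasi-regular.

We say that $N$ is a {\it cocycle crossed product} $P\rtimes\Gamma$ if it is generated by $P$ and normalizing unitaries $(t_\gamma)_{\gamma\in\Gamma}$ with $t_\gamma t_{\gamma'}\in Pt_{\gamma\gamma'}$ and $E_P(t_\gamma)=0$ for $\gamma\neq1$.

For \Cs-algebras we follow \cite{Suz}. A $\ast$-subalgebra $C\subset A$ is {\it regular} if its normalizers, that is, the elements $n$ with $nCn^\ast\cup n^\ast Cn\subset C$, generate $A$. The algebra $A$ is {\it tensorially prime} if in every decomposition $A\cong A_1\otimes A_2$ one factor is of type I.

\subsection{Universal groups}\label{ss:univ}
A locally finite group $G$ is {\it universal} if, for all finite groups $F\subset F'$, every embedding of $F$ into $G$ extends to an embedding of $F'$. Universal groups are simple, and every infinite locally finite group embeds in a universal group of the same cardinality (\cite{Hal}, and Chapter 6 of \cite{KW}).

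Let $G$ be universal. Being infinite and simple, it is ICC and has no proper subgroups of finite index. Every element is a commutator, since dihedral groups contain commutators of all finite orders. Since $PU(d)$ does not contain all finite groups, every finite dimensional projective unitary representation of $G$ is scalar, and every finite dimensional unitary representation is trivial. A nonzero invariant vector of a tensor product yields a finite dimensional subrepresentation of each factor. Therefore
\begin{equation}\label{eq:wm}
(\cH_1\otimes\cH_2)^G=\cH_1^G\otimes\cH_2^G
\end{equation}
for all unitary representations of $G$ on $\cH_1$ and $\cH_2$.

Gluck \cite{Glu} proved that there is an absolute constant $C$ such that $|\chi(g)|\leq Cq^{-1/2}\chi(1)$ for every non-linear irreducible character $\chi$ and every non-central element $g$ of a finite group of Lie type over $\IF_q$. A given finite group embeds in $PSL_n(\IF_q)$ for one $n\geq5$ and all $q$. Hence $G$ has a net $(F_i)$ of finite subgroups which eventually contains each finite set and satisfies
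\begin{equation}\label{eq:gluck}
\epsilon_i:=\max\left\{\frac{|\chi(g)|}{\chi(1)}:\ 1\neq\chi\in{\rm Irr}(F_i),\ 1\neq g\in F_i\right\}\longrightarrow0.
\end{equation}

\begin{Lem}\label{Lem:avg}
Let $\sigma$ be a unitary representation of a universal group $G$ without nonzero invariant vectors. For $s\neq1$, the operators $|F_i|^{-1}\sum_{g\in F_i}\sigma(g^{-1}sg)$ converge strongly to $0$.
\end{Lem}
\begin{proof}
By Schur's lemma, once $s\in F_i$ the operator is within $\epsilon_i$ of the projection onto the $F_i$-invariant vectors. These projections converge strongly to $0$.
\end{proof}

\subsection{Bounded subsets of groups}
A subset $S$ of a group $Q$ is {\it $k$-bounded in $Q$} if, whenever $Q$ is the union of an increasing sequence $(X_n)$ of sets, there is $n$ such that every element of $S$ is a product of at most $k$ elements of $X_n$. This persists when $Q$ is enlarged. A group is {\it $k$-bounded} if it is $k$-bounded in itself. It matters that $k$ does not depend on the sequence, as the next proof shows.

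\begin{Lem}\label{Lem:tight}
Let $G$ be $k$-bounded. Let $N$ be a type II$_1$ factor, $q\in N$ a nonzero projection, and $\pi\colon G\to U(qNq)$ a homomorphism. Let $N_0\subset N$ be a strongly dense $\ast$-subalgebra with a submultiplicative function $\ell\colon N_0\to\mathbb N$. Then there is $r$ such that for every $g\in G$ some $x\in N_0$ satisfies $\ell(x)\leq r$ and $\|\pi(g)-x\|_2\leq\|q\|_2/2$.
\end{Lem}
\begin{proof}
Let $X_n$ be the set of $g$ for which some contraction $x\in N_0$ satisfies $\ell(x)\leq n$ and $\|\pi(g)-x\|_2\leq\|q\|_2/(2k)$. By Kaplansky's density theorem these sets exhaust $G$. Take $n$ as in the definition of $k$-boundedness, and put $r=n^k$.
\end{proof}

\section{Bounded universal groups without outer automorphisms}\label{s:groups}
Fix an admissible cardinal $\kappa$. We prepare three ways of enlarging a locally finite group, and then iterate them along $\omega_1$. The first one rests on Whitehead's lemma from algebraic K-theory.

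\begin{Lem}\label{Lem:bound}
Every locally finite group $H$ of cardinality $\kappa$ is $45$-bounded in some universal group $Q\supset H$ of cardinality $\kappa$.
\end{Lem}
\begin{proof}
We may assume that $H$ is universal, and it suffices to find a locally finite $Q$. Let $R=\IF_2[H]$, and take an admissible coloring $c\colon\kappa\times\kappa\to R$. Let $E$ be the free right $R$-module with basis $e_1,e_2,f_\xi$ ($\xi<\kappa$). Define endomorphisms $a_\xi,b_\eta$ by
\[a_\xi(e_2)=f_\xi,\qquad b_\eta(f_\xi)=e_1c(\xi,\eta)\quad(\xi,\eta<\kappa),\]
and by $0$ on the other basis vectors. Then $x_\xi=1+a_\xi$ and $y_\eta=1+b_\eta$ have square $1$. Let $GL_2(R)$ act on $e_1R+e_2R$ and fix every $f_\xi$. Let $Q$ be generated by $GL_2(R)$ and all $x_\xi,y_\eta$. Embed $H$ by $h\mapsto\diag(h,1)$.

A finitely generated subgroup of $Q$ preserves a submodule $E_0$ spanned by finitely many basis vectors, and acts trivially on $E/E_0$. Its image in $GL(E_0)$ is finite, because finitely generated subrings of $R$ are finite. The kernel has exponent two. So $Q$ is locally finite.

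For $r\in R$ put $t(r)=\left(\begin{smallmatrix}1&r\\0&1\end{smallmatrix}\right)$, and put $s=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. For $h\in H$ put $d(h)=\diag(h,h^{-1})$. Using $a_\xi b_\eta=0$ and characteristic two, we get
\begin{align*}
t(c(\xi,\eta))&=1+b_\eta a_\xi=(y_\eta x_\xi)^2,\\
d(h)&=t(h)\,s\,t(h^{-1})\,s\,t(h)\,s,\\
\diag(ghg^{-1}h^{-1},1)&=d(g)d(h)d(g^{-1}h^{-1}).
\end{align*}
Let $X_n$ increase to $Q$, and put $Y_n=\{\xi:x_\xi,y_\xi\in X_n\}$. For large $n$ we have $s\in X_n$ and $c(Y_n\times Y_n)=R$. Then every $t(r)$, every $d(h)$, and every commutator of $H$ is a product of $4$, $15$, and $45$ elements of $X_n$ respectively. All elements of $H$ are commutators.
\end{proof}

The second enlargement encodes a well-ordering of the group.

\begin{Lem}\label{Lem:order}
Let $H$ be universal of cardinality $\kappa$. Then $H$ acts on a solvable locally finite group $S$ of cardinality $\kappa$ without involutions, in such a way that every automorphism of $S\rtimes H$ preserving $H$ restricts to an inner automorphism of $H$.
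\end{Lem}
\begin{proof}
Fix a well-ordering $\prec$ of $H$. Let $T$ be the additive group $\IF_{11}[H]$, with basis $(\delta_g)$ and coordinate functionals $(\delta_g^\ast)$. Put
\begin{align*}
\Sigma_{23}&=\{\delta_g^\ast:g\in H\},\\
\Sigma_{67}&=\{\delta_g^\ast+2\delta_h^\ast+4\delta_k^\ast:g,h,k\text{ distinct},\ g^{-1}h\prec g^{-1}k\}.
\end{align*}
Both sets are invariant under left translations. For $p=23,67$, choose $\zeta_p\in\IF_p^\times$ of order $11$, and put $A_p=\bigoplus_{\Sigma_p}\IF_p$. Let $t\in T$ act on the summand indexed by $\chi$ as $\zeta_p^{\chi(t)}$. Set $S=(A_{23}\times A_{67})\rtimes T$. The group $H$ acts on $S$ by translating $T$ and permuting the summands.

Let $\theta$ be an automorphism of $S\rtimes H$ preserving $H$. It preserves the largest solvable normal subgroup $S$, and hence the groups $A_p$. So it induces an automorphism $\bar\theta$ of $T$. Since $\Sigma_p$ is the set of weights of $T$ on $A_p$, the transpose of $\bar\theta$ permutes $\Sigma_p$. For $p=23$ this gives $\bar\theta(\delta_g)=\delta_{\sigma(g)}$ for a permutation $\sigma$ of $H$. For $p=67$ it shows that $h\mapsto\sigma(1)^{-1}\sigma(h)$ is an order automorphism of $(H\setminus\{1\},\prec)$, and so is the identity. Finally $\bar\theta(g\cdot\delta_1)=\theta(g)\cdot\bar\theta(\delta_1)$ gives $\theta(g)=\sigma(1)g\sigma(1)^{-1}$.
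\end{proof}

The third enlargement takes the place of the wreath product in \cite{Suz}. Recall that $H\subset K$ is {\it almost malnormal} if $H\cap xHx^{-1}$ is finite for all $x\in K\setminus H$. Colorings were used to define commutators in nilpotent groups by Shelah--Stepr\=ans \cite{SS}.

\begin{Lem}\label{Lem:lift}
Let $H\subset Q$ be locally finite groups of cardinality $\kappa$, and let $p$ be a prime. There are a nilpotent $p$-group $W$ of cardinality $\kappa$ with an action of $Q$, an infinite $Q$-invariant central subgroup $V\subset W$, and an embedding $\iota\colon H\to K:=W\rtimes Q$ lifting the inclusion $H\subset Q$, with the following properties.
\begin{enumerate}
\item $\iota(H)$ is almost malnormal in $K$.
\item Let $x\in K\setminus\iota(H)$, and let $L\subset\iota(H)$ be an infinite simple subgroup. If $x$ commutes with $hxh^{-1}$ for all $h\in L$, then $x^{-1}hxh^{-1}\in W$ for all $h\in L$.
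\item If $F\subset H$ is a finite subgroup of order prime to $p$, then $\iota|_F$ is conjugate in $K$ to the inclusion $F\subset Q$.
\item If $H$ is $k$-bounded in $Q$, then $\iota(H)$ is $(k+4)$-bounded in $K$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $V\subset\IF_p[Q]$ consist of the vectors whose coefficients sum to zero on each coset $qH$. Note that $\delta_q-\delta_1\in V$ if and only if $q\in H$. Let $U$ be the $\IF_p$-vector space with basis $Q\times\kappa\times\{0,1\}$. The group $Q$ acts on $V$ and $U$ by left translations. Take an admissible coloring $c\colon\kappa\times\kappa\to H$. Define an equivariant bilinear map $b\colon U\times U\to V$ by
\[b((q,\xi,0),(q,\eta,1))=\delta_{qc(\xi,\eta)}-\delta_q,\]
and by $0$ on all other pairs of basis vectors. Let $W=V\times U$, with product
\[(v,u)(v',u')=(v+v'+b(u,u'),u+u').\]
Put $\iota(h)=(\delta_h-\delta_1,h)\in V\rtimes Q\subset K$. This is a homomorphism.

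Let $x\in K\setminus\iota(H)$. If $x\notin V\rtimes Q$, consider the quotient map $K\to U\rtimes Q$. Otherwise consider the homomorphism
\[V\rtimes Q\to\IF_p[Q]\rtimes Q,\qquad(v,q)\mapsto(v+\delta_1-\delta_q,q).\]
In both cases $\iota(h)$ is sent to $(0,h)$, and $x$ is sent to some $(v,q)$ with $v\neq0$. Moreover $Q$ permutes a basis of the vector space freely, so the stabilizer of $v$ is finite.

(1): If $\iota(h)x=x\iota(h')$, then $hv=v$. This holds for only finitely many $h$.

(2): Identify $L$ with a subgroup of $H$. The commutation gives
\[v+qhv=hv+hqh^{-1}v.\]
For all but finitely many $h$, the supports of $hv$ and $qhv$ are disjoint from that of $v$. Then $hqh^{-1}v$ agrees with $v$ on the support of $v$. The two supports have the same size, so $hqh^{-1}v=v$. Thus $q$ has finitely many $L$-conjugates. Since $L$ is infinite and simple, it centralizes $q$, which is the claim.

(3): The vector $v_0=\delta_1-|F|^{-1}\sum_{f\in F}\delta_f$ lies in $V$, and $\iota(f)=v_0^{-1}fv_0$ in $K$ for $f\in F$.

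(4): Let $z_\xi,z'_\eta\in W$ be given by the basis vectors $(1,\xi,0)$ and $(1,\eta,1)$ of $U$. Their commutator is $\delta_{c(\xi,\eta)}-\delta_1$. As in Lemma \ref{Lem:bound}, it follows that $\{\delta_h-\delta_1:h\in H\}$ is $4$-bounded in $K$.
\end{proof}

Universal groups of cardinality $\aleph_1$ without outer automorphisms were constructed by Hickin \cite{Hic}. We need them to be bounded as well.

\begin{Thm}\label{Thm:group}
There is a $49$-bounded universal group $G$ of cardinality $\kappa$ all of whose automorphisms are inner.
\end{Thm}
\begin{proof}
We define a chain $(G_\alpha)_{\alpha\leq\omega_1}$ of locally finite groups of cardinality $\kappa$. Start with any $G_0$, and take unions at limit ordinals. (We do not count $0$ as a limit ordinal.) Let $G_\alpha$ be given, with $\alpha<\omega_1$. If $\alpha$ is a limit ordinal, let $Q_\alpha=S_\alpha\rtimes G_\alpha$ be as in Lemma \ref{Lem:order}. Otherwise let $Q_\alpha\supset G_\alpha$ be as in Lemma \ref{Lem:bound}. Write $\alpha=\lambda+n$, where $\lambda$ is zero or a limit ordinal and $n$ is finite, and let $p_\alpha$ be the $(n+1)$-th prime. Apply Lemma \ref{Lem:lift} to $G_\alpha\subset Q_\alpha$ and $p_\alpha$. We obtain $V_\alpha\subset W_\alpha$ and $G_{\alpha+1}:=W_\alpha\rtimes Q_\alpha$, and we identify $G_\alpha$ with its image under $\iota$.

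For this to make sense, $G_\alpha$ must be universal at limit ordinals $\alpha$. Let $F\subset F'$ be finite groups with $F\subset G_\alpha$. Choose a successor ordinal $\beta<\alpha$ with $F\subset G_\beta$ and $p_\beta\nmid|F|$. The inclusion $F\subset Q_\beta$ extends to an embedding of $F'$. By Lemma \ref{Lem:lift} (3), so does $\iota|_F$. This proves universality, also for $G:=G_{\omega_1}$.

Let $X_n$ increase to $G$. By Lemma \ref{Lem:lift} (4), for each successor ordinal $\alpha$ there is $n(\alpha)$ such that all elements of $G_\alpha$ are products of at most $49$ elements of $X_{n(\alpha)}$. One value of $n(\alpha)$ occurs cofinally. So $G$ is $49$-bounded.

It remains to treat automorphisms. By Lemma \ref{Lem:lift} (1), each $G_\beta$ is almost malnormal in $G$. Hence $G_\beta$ contains the normalizer of each of its infinite subgroups. Since $V_\alpha$ is normal in $G_{\alpha+1}$, every automorphism $\theta$ of $G$ satisfies the following.
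\begin{itemize}
\item[$(\ast)$] If $\theta(V_\alpha)$ centralizes an infinite subgroup of $G_\beta$, then $\theta(G_{\alpha+1})\subset G_\beta$.
\end{itemize}
Fix $\theta$. The abelian group $\theta(V_\alpha)$ has a countably infinite subgroup, which lies in some $G_\beta$ with $\beta<\omega_1$. So $\theta(G_{\alpha+1})\subset G_\beta$. The same holds for $\theta^{-1}$. Hence $\theta(G_\alpha)=G_\alpha$ for cofinally many limit ordinals $\alpha<\omega_1$. Fix such an $\alpha$.

The abelian group $A=\theta(V_\alpha)$ is normalized by the simple group $G_\alpha$ and meets it trivially. Take $1\neq x\in A$, and let $\beta\geq\alpha$ satisfy $x\in G_{\beta+1}\setminus G_\beta$. By Lemma \ref{Lem:lift} (2), the elements $x^{-1}hxh^{-1}$, $h\in G_\alpha$, lie in $A\cap W_\beta$. There are infinitely many of them, as $x$ has finite centralizer in $G_\alpha$. Both $A$ and $V_\beta$ centralize $A\cap W_\beta$. Applying $(\ast)$ to $\theta$ and to $\theta^{-1}$, we obtain $\theta(G_{\alpha+1})=G_{\beta+1}$.

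Let $R_\gamma$ be the largest solvable normal subgroup of $G_{\gamma+1}$. It is $W_\gamma\rtimes S_\gamma$ at limit ordinals and $W_\gamma$ otherwise. From $G_{\alpha+1}=R_\alpha G_\alpha$ we get $G_{\beta+1}=R_\beta G_\alpha$. As $R_\beta\cap G_\beta=\{1\}$, this forces $G_\beta=G_\alpha$. So $\theta$ preserves $G_{\alpha+1}$ and its largest normal $2$-subgroup $W_\alpha$. By Lemma \ref{Lem:order}, applied to the induced automorphism of $Q_\alpha$, we have $\theta|_{G_\alpha}=\Ad g_\alpha$ for some $g_\alpha\in G_\alpha$. The centralizer of $G_\alpha$ in $G$ is trivial. Therefore $g_\alpha$ does not depend on $\alpha$, and $\theta$ is inner.
\end{proof}

From now on, $G$ is a group as in Theorem \ref{Thm:group} and $M=L(G)$.

\section{Finite index bimodules}\label{s:bim}
The proof of the next proposition follows Theorems 3.1 and 3.3 of \cite{IPV}; see \cite{KV} and \cite{DV} for versions with amplifications and cocycles. The lower bound on Fourier coefficients, which is an assumption there, comes here from Lemma \ref{Lem:tight}. We give the whole argument because those papers deal with countable groups.

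\begin{Prop}\label{Prop:height}
Let $\Gamma$ be an ICC group and let $N=\IM_n\otimes L_\nu(\Gamma)$. Let $\pi\colon M\to qNq$ be a unital normal $\ast$-homomorphism whose image is an irreducible subfactor of finite index. Then there are a homomorphism $\delta\colon G\to\Gamma$, a map $\omega\colon G\to\mathbb T$, and $\xi\in\IM_{n,1}\otimes L_\nu(\Gamma)$ such that
\[\xi^\ast\xi=1,\qquad\xi\xi^\ast=q,\qquad\pi(u_g)=\omega(g)\,\xi w_{\delta(g)}\xi^\ast.\]
\end{Prop}
\begin{proof}
Write $\pi_g=\pi(u_g)$. For $x\in N$, let $x_\gamma\in\IM_n\otimes w_\gamma$ be its homogeneous components. Define $\Delta\colon N\to N\vt L(\Gamma)$ by $\Delta(x)=\sum_\gamma x_\gamma\otimes\lambda_\gamma$, and let $\Delta'$ be $\Delta$ followed by the flip.

{\it Step 1: $\Delta(\pi(M))$ is irreducible in $\Delta(q)(N\vt L(\Gamma))\Delta(q)$.}
Let $z$ lie in the relative commutant. Since $Nq$ is a finitely generated right $\pi(M)$-module, the closed $\Delta(N)$-bimodule generated by $z$ has finite right dimension. Let $f$ be the projection onto it. The vectors $1\otimes\lambda_\gamma$ form an orthonormal basis of $L^2(N\vt L(\Gamma))$ over $\Delta(N)$. So the function $\gamma\mapsto\|f(1\otimes\lambda_\gamma)\|_2^2$ is summable. It is also conjugation invariant, so it vanishes for $\gamma\neq1$. Hence $z\in\Delta(N)$, and $z$ is scalar.

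{\it Step 2: there are a homomorphism $v\colon G\to U(L(\Gamma))$ and $Y\in N\vt L(\Gamma)$ with}
\begin{equation}\label{eq:Y}
Y^\ast Y=q\otimes1,\qquad YY^\ast=\Delta(q),\qquad\Delta(\pi_g)Y=Y(\pi_g\otimes v_g).
\end{equation}
Apply Lemma \ref{Lem:tight} to the elements with finitely many nonzero components, with $\ell$ the number of these components. For each $g$, some $r$ components of $\pi_g$ have total square norm at least $\frac34\tau(q)$. In $N\vt L(\Gamma)\vt N$, put $\rho_g=\Delta(\pi_g)\otimes\pi_g$ and $\rho'_g=\pi_g\otimes\Delta'(\pi_g)$. Then
\[\tau(\rho_g\rho_g'^\ast)=\sum_\gamma\|(\pi_g)_\gamma\|_2^4\geq\frac{9\tau(q)^2}{16r}.\]
Let $X$ be the element of least $\|\cdot\|_2$-norm in the closed convex hull of all $\rho_g\rho_g'^\ast$. It is nonzero, and $\rho_gX\rho_g'^\ast=X$ for all $g$.

Consider the right $L(\Gamma)$-module $\cE=\Delta(q)L^2(N\vt L(\Gamma))(q\otimes1)$. Let $\mathcal B$ be its algebra of module endomorphisms, with the canonical trace. Define unitaries $\sigma_g\in\mathcal B$ by $\sigma_g\eta=\Delta(\pi_g)\eta(\pi_g^\ast\otimes1)$. The formula $L\eta=X(1\otimes\eta)$ defines a bounded right module map $L^2(L(\Gamma)\vt N)\to\cE\otimes L^2(N)$, and $(\sigma_g\otimes\pi_g)L=L\Delta'(\pi_g)$. So $LL^\ast\in\mathcal B\vt qNq$ commutes with $\sigma_g\otimes\pi_g$, and its trace is $\|X\|_2^2$. Hence $(\id\otimes\tau)(LL^\ast)$ is a nonzero positive element of $\mathcal B$ of finite trace which commutes with $\sigma(G)$.

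A spectral projection now gives a nonzero $\sigma$-invariant submodule of finite dimension. Identify it with $p(\IC^m\otimes\ell^2\Gamma)$ for a projection $p\in\IM_m(L(\Gamma))$. Then $\sigma$ becomes a homomorphism $v\colon G\to U(p\IM_m(L(\Gamma))p)$. The columns of $p$ become a row $Y$ of vectors in $\cE$ with $\Delta(\pi_g)Y=Y(\pi_g\otimes v_g)$. Replace $Y$ by its polar part. By Step 1, $YY^\ast=\Delta(q)$. By \eqref{eq:wm} and the irreducibility of $\pi(M)$, we have $Y^\ast Y=q\otimes p'$ for a projection $p'\leq p$ commuting with $v(G)$. Comparing traces, $p'$ is equivalent to the unit of $L(\Gamma)$. This gives \eqref{eq:Y}. By \eqref{eq:Y} and Step 1, we also have $v(G)'\cap L(\Gamma)=\IC$.

{\it Step 3: construction of an abelian algebra.}
Let $\cH=q(\IC^n\otimes\ell^2\Gamma)$, and let $r_\gamma$ be the right multiplication by $w_\gamma$. The commutant of the $r_\gamma$ on $\cH$ is $qNq$. Let $Z$ be the unitary $\zeta\otimes\delta_\gamma\otimes\eta\mapsto\zeta\otimes\delta_\gamma\otimes\lambda_\gamma\eta$ on $\IC^n\otimes\ell^2\Gamma\otimes\ell^2\Gamma$. Then $Z(x\otimes1)Z^\ast=\Delta(x)$. So $U=Y^\ast Z$ restricts to a unitary in $\mathbb B(\cH)\vt L(\Gamma)$, and
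\begin{equation}\label{eq:U}
(\Ad\pi_g^\ast\otimes\id)(U)=(1\otimes v_g)U,\qquad(\Ad r_\gamma^\ast\otimes\id)(U)=U(1\otimes\lambda_\gamma).
\end{equation}
By the second formula, $U_{12}U_{13}U_{12}^\ast U_{13}^\ast$ lies in $qNq\vt L(\Gamma)\vt L(\Gamma)$. By the first, it commutes with all $\pi_g\otimes v_g\otimes v_g$. By \eqref{eq:wm} it is a scalar $\mu$. Thus any two slices $a,b\in\mathbb B(\cH)$ of $U$ satisfy $ab=\mu ba$ and $b^\ast a=\mu ab^\ast$. Taking $a=b\neq0$ gives $\mu=1$. So the slices generate an abelian von Neumann algebra $\cA$. By \eqref{eq:U}, all $\pi_g$ and $r_\gamma$ normalize it.

{\it Step 4: $\Gamma$ acts ergodically on $\cA$.}
The fixed point algebra is $\cA_0=\cA\cap qNq$. For $a\in\cA_0$, the operator $a\otimes1$ commutes with $U$, which means $\Delta(a)Y=Y(a\otimes1)$. Suppose that $\cA_0$ is diffuse, and take unitaries $a_j\in\cA_0$ tending weakly to $0$. Each homogeneous component of $a_j$ tends to $0$ in norm. Approximating $Y$ in $\|\cdot\|_2$ by finite sums of elements $y\otimes\lambda_\gamma$, we get
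\[\|Y\|_2^2=\langle\Delta(a_j)Y,Y(a_j\otimes1)\rangle\longrightarrow0,\]
which is absurd. So $\cA_0$ has a minimal projection. Its $G$-orbit consists of orthogonal projections of equal trace. The orbit is therefore finite, and so a single point. By irreducibility, $\cA_0=\IC q$.

{\it Step 5: conclusion.}
Write $U=\sum_\gamma U_\gamma\otimes\lambda_\gamma$ with $U_\gamma\in\cA$. By \eqref{eq:U} and unitarity,
\[r_s^\ast U_\gamma r_s=U_{\gamma s^{-1}},\quad\sum_\gamma|U_\gamma|^2=1,\quad\sum_\gamma|U_\gamma-U_{\gamma s^{-1}}|^2=2\quad(s\neq1).\]
Choose a nonzero projection $e\in\cA$ and finitely supported scalars $(\eta_\gamma)$ with $\sum_\gamma|U_\gamma-\eta_\gamma|^2e\leq e/4$. The triangle inequality shows that $e$ is orthogonal to $r_s^\ast er_s$ for $s\neq1$. By Step 4, $e$ is minimal in $\cA$ and its translates sum to $1$. So $\cH=\bigoplus_s(e\cH)w_s$. The space $e\cH$ is finite dimensional, since $\cH$ has finite dimension over $L_\nu(\Gamma)$.

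As $\pi_g$ normalizes $\cA$, we have $\pi_g(e\cH)=(e\cH)w_{\delta(g)}$ for a unique $\delta(g)$, and $\delta$ is a homomorphism. The projective representation $\xi\mapsto\pi_g\xi w_{\delta(g)}^\ast$ on $e\cH$ is given by scalars $\omega(g)$. Take a unit vector $\xi\in e\cH$. The vectors $\xi w_s$ are orthonormal, so $\xi^\ast\xi=1$. The projection $\xi\xi^\ast$ commutes with $\pi(M)$, and so equals $q$.
\end{proof}

\begin{Cor}\label{Cor:bim}
Let $N=M^t$ with $t>0$.
\begin{enumerate}
\item $N$ has no proper irreducible subfactors of finite index.
\item Every isomorphism between two corners of $N$ is implemented by a partial isometry of $N$.
\item If $N\cong L_\nu(\Gamma)$ with $\Gamma$ ICC, then $t=1$, $\Gamma\cong G$, and $\nu$ is a coboundary.
\end{enumerate}
\end{Cor}
\begin{proof}
Apply Proposition \ref{Prop:height} with $\Gamma=G$ and $\nu=1$. Then $\omega$ is a character, hence trivial. Also $\delta$ is injective with image of finite index. So it is an automorphism, hence inner. Thus every irreducible $M$-bimodule of finite index is trivial. By Morita equivalence the same holds for $N$.

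(1): Let $P\subset N$ be irreducible of finite index. Then $L^2(N)\otimes_PL^2(N)$ is a multiple of $L^2(N)$. The multiplicity is $\dim(P'\cap N)=1$, so $[N:P]=1$.

(2): An isomorphism $\theta\colon eNe\to fNf$ defines the invertible bimodule $L^2(N)e\otimes_\theta fL^2(N)$. Its triviality is the claim.

(3): Apply Proposition \ref{Prop:height} to an isomorphism $\pi$ onto a corner. Then $\delta$ is bijective, $q$ is equivalent to the unit of $L_\nu(\Gamma)$, and $g\mapsto\omega(g)w_{\delta(g)}$ is multiplicative.
\end{proof}

\section{Quasi-regular subalgebras}\label{s:qr}
Let $N=M^t$. We say that a von Neumann subalgebra $P\subset N$ {\it fills a corner} if $Pe=eNe$ for some nonzero projection $e\in P'\cap N$. This property is unchanged when $P$ and $N$ are tensored with $\IM_n$. So in proving it we may assume that $t\geq1$, and identify $M$ with $qNq$ for any projection $q$ of trace $1/t$. Then $G$ acts by conjugation on $\cH_P=qL^2(\langle N,e_P\rangle)q$. The vector $\xi_P=qe_Pq$ satisfies
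\begin{equation}\label{eq:coef}
\langle u_g\xi_Pu_g^\ast,\xi_P\rangle=\|E_P(u_g)\|_2^2.
\end{equation}

\begin{Lem}\label{Lem:corner}
If $\cH_P$ has a nonzero $G$-invariant vector, then $P$ fills a corner.
\end{Lem}
\begin{proof}
An invariant vector gives a nonzero projection of finite trace in $M'\cap q\langle N,e_P\rangle q$. Amplifying, we get one in $N'\cap\langle N,e_P\rangle=J(P'\cap N)J$. So there is a nonzero projection $f\in P'\cap N$ such that $L^2(N)f$ has finite dimension as a right $P$-module. After cutting by a central projection of $P$, we may assume that $L^2(N)f$ embeds in $L^2(P)^{\oplus n}$.

Let $e\leq f$ be a nonzero projection in $P'\cap N$, and let $m\tau(e)\leq1$. Take partial isometries $v_1,\ldots,v_m\in N$ with initial projection $e$ and orthogonal ranges. The closures of the $v_jP$ are orthogonal submodules of $L^2(N)f$. Each is isomorphic to $zL^2(P)$, where $z$ is the smallest central projection of $P$ above $e$. Hence $m\leq n$, and so $\tau(e)>1/(n+1)$.

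We can therefore choose $e\leq f$ minimal in $P'\cap N$. Then $Pe\subset eNe$ is an irreducible subfactor of finite index. Now apply Corollary \ref{Cor:bim} (1).
\end{proof}

The next proposition is the main step of the paper.

\begin{Prop}\label{Prop:key}
Every diffuse quasi-regular subalgebra $P\subset N$ fills a corner.
\end{Prop}
\begin{proof}
We may assume $t\geq1$ and $q\in P$. Take a Haar unitary $w$ of $qPq$. Suppose that $\cH_P$ has no nonzero invariant vectors. Define seminorms on $M$ by
\[|x|_i^2=\frac1{|F_i|}\sum_{g\in F_i}\|E_P(u_g^\ast xu_g)\|_2^2,\]
with $(F_i)$ as in \eqref{eq:gluck}. By \eqref{eq:coef} and Lemma \ref{Lem:avg}, $|u_s|_i\to0$ for $s\neq1$. Since $|x|_i\leq\|x\|_2$, we get $|x|_i\to0$ whenever $\tau(x)=0$. In particular,
\begin{equation}\label{eq:w}
|w^j|_i\longrightarrow0\qquad(j\neq0).
\end{equation}

Let $r$ be given by Lemma \ref{Lem:tight} for $\QN(P)$ and the rank function. Fix $g\in G$. Choose $x$ of rank at most $r$ with $\|u_g-x\|_2\leq\|q\|_2/2$, and let $f$ be the projection onto the closed span of $PxP$. Then $f\in P'\cap\langle N,e_P\rangle$ and $\Tr(f)\leq r$. The projection $h=u_ge_Pu_g^\ast$ satisfies
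\[\Tr(fh)=\|f(u_g)\|_2^2\geq\tfrac34\tau(q).\]
Put $h_m=\frac1m\sum_{j=1}^mw^jhw^{-j}$. Since $w$ commutes with $f$, we have $\Tr(fh_m)=\Tr(fh)$. The Cauchy--Schwarz inequality gives
\[\frac9{16}\tau(q)^2\leq r\Tr(h_m^2)=\frac r{m^2}\sum_{j,k=1}^m\|E_P(u_g^\ast w^{j-k}u_g)\|_2^2.\]
Here $r$ does not depend on $g$. Average over $g\in F_i$ and use \eqref{eq:w}. Only the terms with $j=k$ survive in the limit, so $\frac9{16}\tau(q)^2\leq r\tau(q)/m$. This is false for large $m$. Hence Lemma \ref{Lem:corner} applies.
\end{proof}

\begin{Thm}\label{Thm:qr}
Every quasi-regular subalgebra $P$ of $N=M^t$ equals $D$ or $D'\cap N$ for an atomic subalgebra $D$. If $P$ is regular, then $D$ is finite dimensional.
\end{Thm}
\begin{proof}
We first show that $P$ is atomic or diffuse. Otherwise there are nonzero central projections $z,z_0\in P$ with $Pz$ diffuse and $Pz_0$ finite dimensional. Choose $x\in\QN(P)$ with $zxz_0\neq0$. Then $Pzxz_0$ is a nonzero finite dimensional left $Pz$-submodule of $L^2(N)$, which is impossible.

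Assume that $P$ is diffuse, and put $D=P'\cap N$. For every nonzero projection $e\in D$, the algebra $Pe$ is diffuse and quasi-regular in the amplification $eNe$. By Proposition \ref{Prop:key} and maximality, there are projections $e_i\in D$ with sum $1$ and $Pe_i=e_iNe_i$. They are minimal in $D$, so $D$ is atomic.

Let $z_i$ be the smallest central projection of $P$ above $e_i$. Then $Pz_i\cong Pe_i$ is a factor, so the $z_i$ are pairwise equal or orthogonal. If $z_i=z_j$, then $ae_i\mapsto ae_j$ ($a\in P$) is an isomorphism $e_iNe_i\to e_jNe_j$. By Corollary \ref{Cor:bim} (2) it is implemented by a partial isometry $v_{ji}$, which then lies in $D$.

Let $x\in D'\cap N$. Given $i$, write $xe_i=ae_i$ with $a\in Pz_i$. Conjugating by $v_{ji}$ gives $xe_j=ae_j$ whenever $z_j=z_i$. Hence $xz_i=a\in P$. This proves $P=D'\cap N$.

In both cases $P$ and $D$ have the same atomic center. If $P$ is regular, its normalizer permutes the minimal central projections transitively. They then have equal trace, so $D$ is finite dimensional.
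\end{proof}

\begin{Prop}\label{Prop:cof}
If an increasing sequence $(P_n)_{n\geq1}$ of von Neumann subalgebras generates $N=M^t$, then some $P_n$ fills a corner.
\end{Prop}
\begin{proof}
Apply Lemma \ref{Lem:tight} to $\bigcup_nP_n$ and $\ell(x)=\min\{n:x\in P_n\}$. We get $r$ with $\|E_{P_r}(u_g)\|_2^2\geq\frac34\tau(q)$ for all $g$. By \eqref{eq:coef}, the vector of least norm in the closed convex hull of the orbit of $\xi_{P_r}$ is nonzero. It is invariant, so Lemma \ref{Lem:corner} applies.
\end{proof}

\section{Constructions of indecomposable approximately finite dimensional operator algebras}\label{s:main}
We first show that the amplifications of $M$ have only the evident crossed product decompositions by infinite groups.

\begin{Prop}\label{Prop:cp}
Suppose that $M^t$ is a cocycle crossed product $P\rtimes\Gamma$ with $\Gamma$ infinite. Then $P$ is finite dimensional and $t$ is an integer. Moreover, the \Cs-algebra $B$ generated by $P$ and the unitaries $t_\gamma$ is isomorphic to $\IM_t\otimes{\rm C}^\ast(G)$.
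\end{Prop}
\begin{proof}
The algebra $P$ is regular, and $L^2(M^t)$ has infinite dimension over it. By Theorem \ref{Thm:qr}, $P$ is finite dimensional.

Let $F$ be the subgroup of elements of $\Gamma$ with finite conjugacy class. If $F$ were infinite, it would contain a countably infinite subgroup $\Lambda$ which is normal in $\Gamma$. Then $P\rtimes\Lambda$ would be regular, separable, and infinite dimensional, contrary to Theorem \ref{Thm:qr}. So $F$ is finite. Replacing $P$ by $P\rtimes F$ and $\Gamma$ by $\Gamma/F$, we may assume that $\Gamma$ is ICC.

The group $\Gamma$ permutes the minimal central projections of $P$ transitively. Let $e$ be a minimal projection of $P$. Then $B\cong\IM_m\otimes eBe$, where $m=1/\tau(e)$. Let $\Gamma_0$ be the stabilizer of the central support of $e$. It has finite index, so it is ICC. The space $ePt_\gamma e$ is zero for $\gamma\notin\Gamma_0$, and is spanned by a unitary of $eBe$ for $\gamma\in\Gamma_0$. Hence $eM^te=L_\nu(\Gamma_0)$ for some $\nu$, and $eBe$ is the corresponding reduced twisted group \Cs-algebra. By Corollary \ref{Cor:bim} (3), $t=m$ and $eBe\cong{\rm C}^\ast(G)$.
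\end{proof}

Fix an involution $s\in G$. Put
\[p=(1-u_s)/2,\qquad N=pMp=M^{1/2},\qquad A=p\,{\rm C}^\ast(G)\,p.\]
The finite dimensional algebras $p\IC[F]p$, for finite subgroups $F\ni s$, form a directed family. Their union is norm dense in $A$ and strongly dense in $N$. Both algebras have density character $\kappa$.

\begin{Cor}\label{Cor:A}
The AFD factor $N$ has the properties listed in Theorem \ref{Thm:A}.
\end{Cor}
\begin{proof}
Combine Section \ref{ss:qr}, Theorem \ref{Thm:qr}, and Propositions \ref{Prop:cp} and \ref{Prop:cof}.
\end{proof}

The simplicity in the next corollary corresponds to the simplicity of the augmentation ideal of a universal group \cite{BHPS}.

\begin{Cor}\label{Cor:B}
The AF-algebra $A$ has the properties listed in Theorem \ref{Thm:B}.
\end{Cor}
\begin{proof}
On $p\IC[F_i]p$, a tracial state of $A$ is a convex combination of the functionals $\chi(\cdot)/\chi(p)$, where $\chi$ is irreducible with $\chi(p)\neq0$. Such a $\chi$ is non-trivial. By \eqref{eq:gluck}, the only tracial state of $A$ is $2\tau$, which is faithful. Every nonzero quotient of $A$ is a unital AF-algebra and so has a tracial state. Hence $A$ is simple.

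(1): If $A=A_1\otimes A_2$, then $A_1''$ and $A_2''$ commute and generate $N$. So $A_1''$ is regular. By Theorem \ref{Thm:qr}, either it or its relative commutant is finite dimensional. If $C\subset A$ is a regular abelian $\ast$-subalgebra, then $C''$ is regular in the finite von Neumann algebra $N$ by Proposition 2.2 of \cite{Suz}. So it is finite dimensional.

(2): Let $B$ be unital and Morita equivalent to $A$. It is a corner of a matrix algebra over $A$. So it is simple and monotracial, and its tracial completion is some $M^t$. Suppose that $B$ is a reduced twisted crossed product of $C$ by an infinite group $\Gamma$. The composite of the trace with the canonical expectation onto $C$ is tracial, and so equals the trace. Hence $M^t=C''\rtimes\Gamma$. By Proposition \ref{Prop:cp}, $C=C''$ and $B\cong\IM_t\otimes{\rm C}^\ast(G)$. This algebra has $\IM_t$ as a quotient, contradicting simplicity.

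(3): Suppose that a twisted \'etale groupoid \Cs-algebra $B$, with unit space $X$, is Morita equivalent to $A$. By simplicity we may assume that it is the reduced one. Induce the tracial representation of $A$ to the linking algebra. This embeds $B$ densely in a semifinite factor $\mathcal M$ whose finite corners are amplifications of $M$. The trace is finite on the algebraic ideal generated by $1_A$, hence on the Pedersen ideal, and hence on $C_c(X)$.

Put $\cC=C_0(X)''$. The algebra $C_0(X)$ contains an approximate unit of $B$, and its normalizers span a dense subspace of $B$ (see Section 4 of \cite{Ren}). If $n=v|n|$ is the polar decomposition of a normalizer, then $|n|\in\cC$ and $v\cC v^\ast\cup v^\ast\cC v\subset\cC$. So $\cC n=n\cC$. Let $O\subset X$ be nonempty, open, and relatively compact, and let $e\in\cC$ be the support projection of $C_0(O)$. It has finite trace, and $\cC e$ is quasi-regular in $e\mathcal Me$. By Theorem \ref{Thm:qr}, $\cC e$ is atomic. Hence $\cC$ is atomic.

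Let $f,f'$ be minimal projections of $\cC$. Since $\mathcal M$ is a factor, some normalizer $n$ satisfies $f'nf\neq0$. This element is a multiple of a partial isometry from $f$ to $f'$. So all minimal projections of $\cC$ have the same trace. Thus $\cC e$ is finite dimensional and $O$ is finite. We conclude that $X$ is discrete.

The corner of $B$ at a point of $X$ is a reduced twisted \Cs-algebra of the isotropy group. It is Morita equivalent to $A$, so this group is infinite. This contradicts (2).
\end{proof}

\begin{Rem}
For $\kappa=\aleph_1$, the algebra in Theorem \ref{Thm:B} can be taken to be an inductive limit of full matrix algebras. Indeed, let $t$ be irrational. By Proposition 4.2 of \cite{Suz}, the injective factor $M^t$ contains such an inductive limit as a dense subalgebra. Every unital algebra Morita equivalent to it has tracial completion $M^{t'}$ with $t'$ irrational. So Proposition \ref{Prop:cp} gives statement (2), and the proofs of (1) and (3) are unchanged.
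\end{Rem}

\begin{Rem}
A non-separable type II$_1$ factor whose density character has countable cofinality is generated by an increasing sequence of subalgebras of smaller density character. In the separable AFD case, finite dimensional subalgebras serve the same purpose. None of these subalgebras fills a corner. So Theorem \ref{Thm:A} (3) fails for AFD factors of these density characters. By Lemma \ref{Lem:adm}, under the generalized continuum hypothesis, or in the absence of weakly inaccessible cardinals, Theorem \ref{Thm:A} holds exactly for the cardinals of uncountable cofinality. We do not know whether statement (1) alone can be achieved in density character $\aleph_\omega$.
\end{Rem}

\end{document}
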